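\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sMin}{\sM^{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rmax}{\R_{\max}}
\newcommand{\mumin}{\mu^{\rm min}_u}
\newcommand{\mumax}{\mu^{\rm max}_u}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}

\begin{document}

\title[Minimum representing measures]
{A short proof of the existence of minimum representing measures
in Idempotent Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walsh proved that, on a countable state space, every max-plus superharmonic
vector has a least representing measure. We give a short, self-contained proof.
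The point is that the infimum of countably many representing measures is again
a representing measure; Lindel\"of's theorem does the rest.
We also show that the result can fail on an uncountable state space.
\end{abstract}

\maketitle

\section{Introduction}

Idempotent potential theory studies the stationary solutions of deterministic
optimal control problems. Its scalars are $\rmax:=\R\cup\{-\infty\}$, with
maximum in the role of addition and addition in the role of multiplication.
Given a set $S$ of states and a kernel $A:S\times S\to\rmax$, one calls a vector
$u\in\rmax^S$ \emph{superharmonic} if
\begin{equation*}
u(i)\ge\sup_{j\in S}\big(A_{ij}+u(j)\big)
\qquad\text{for all $i\in S$},
\end{equation*}
and \emph{harmonic} if equality holds for all $i$.

Akian, Gaubert, and Walsh~\cite{AGW} described these vectors by means of a
compactification. The weight of a path $i_0,\dots,i_n$ is
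$A_{i_0i_1}+\dots+A_{i_{n-1}i_n}$. Let $A^*_{ij}$ be the supremum of the weights
of the paths from $i$ to $j$, length zero being allowed. We suppose throughout
that there is a \emph{basepoint}, that is, a state $b$ with $A^*_{bj}$ finite
for every $j$. The \emph{Martin kernel} is $K_{ij}:=A^*_{ij}-A^*_{bj}$.
Its columns $K_{\cdot j}$ form a set $\sK\subset\rmax^S$, whose closure $\sM$
under pointwise convergence is the \emph{Martin space}. Inside $\sM$ lies the
\emph{minimal Martin space} $\sMin$, defined in Section~\ref{sec:prelim}.
We write $\sE:=\sK\cup\sMin$.

A \emph{measure} on a set $D\subset\sM$ is an upper semicontinuous function
$D\to\rmax$ that is bounded above. A function $\nu:D\to\rmax$ \emph{represents}
$u$ if
\begin{equation*}
u=\sup_{w\in D}\big(w+\nu(w)\big).
\end{equation*}
By~\cite{AGW}, superharmonic vectors are represented by measures on $\sE$, and
harmonic vectors by measures on $\sMin$. There may be many such measures.
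Walsh found the following substitute for uniqueness.

\begin{theorem}[{\cite[Theorem~1.1]{W}}]
\label{thm:main}
Let $S$ be countable, with a basepoint, and let $u\in\rmax^S$ be superharmonic.
Among the measures on $\sK\cup\sMin$ that represent $u$, there is a least one,
$\mumin$. When $u$ is harmonic, $\mumin|_{\sMin}$ represents $u$ as well, and is
the least measure on $\sMin$ that does.
\end{theorem}

The proof in~\cite{W}, the only one we know of, starts from a formula for
$\mumin$ involving the maximal points of an order on $\sM$. That this formula
gives a lower bound, and that it represents $u$, are established by two separate
and delicate arguments. These rest on four preliminary lemmas about
almost-geodesics and on several results of~\cite{AGW}. More recent work on
representation and uniqueness~\cite{BBS,RS} concerns a particular model, the
directed landscape.

We instead define $\mumin$ to be the infimum of all the representing measures,
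so that minimality is automatic. By Lindel\"of's theorem, countably many of them
have the same infimum. To see that this infimum represents $u$, we build one
sequence of states that follows each of these measures in turn, infinitely
often. The sequence converges by monotonicity, and upper semicontinuity forces
all the measures to be large at its limit. No order on $\sM$ is needed, and no
result of~\cite{AGW} or~\cite{W} is assumed.

The interleaving is borrowed from the standard proof that countably many closed
unbounded subsets of $\omega_1$ have unbounded
intersection~\cite[Chapter~8]{Jech}, and the reduction to a countable family is
a familiar step in classical potential theory. Lemmas~\ref{lem:approach}
and~\ref{lem:chain} are versions of facts from~\cite[Sections~4 and~7]{AGW};
the link between almost-geodesics and monotone convergence is explicit
in~\cite[Section~2]{W2}. From~\cite{W} we take the use of upper semicontinuous
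hulls, and the device of building a path while keeping an inequality strict.

Two complements follow the proof. We recover Walsh's formula for $\mumin$
in Proposition~\ref{prop:formula}. It was also suggested in~\cite{W} that
countability might be unnecessary. Our argument needs only that $\sM$ be
metrisable, but Example~\ref{ex:uncountable} shows that the hypothesis cannot
simply be deleted.

Notation is fixed in Section~\ref{sec:prelim}, the proofs are in
Section~\ref{sec:proofs}, and the examples are in Section~\ref{sec:examples}.

\section{Preliminaries}
\label{sec:prelim}

Let $A^+_{ij}$ be the supremum of the weights of the paths of positive length
from $i$ to $j$. Thus $A\le A^+\le A^*$, and $A^+_{ij}=A^*_{ij}$ when $i\ne j$.
Since there is a basepoint, no circuit has positive weight, and so $A^*_{ii}=0$.

For a function $f$ on $S$, we denote by $\limsup_{K_{\cdot j}\to w}f(j)$ the
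infimum, over the neighbourhoods $W$ of $w$, of
$\sup\{f(j)\mid K_{\cdot j}\in W\}$. The lower limit is defined dually.
States $j_n$ are said to converge to $w$ if $K_{\cdot j_n}\to w$.
As in~\cite{AGW,W}, the minimal Martin space $\sMin$ consists of those
$w\in\sM$ for which
\begin{equation}
\label{eq:defmin}
\limsup_{K_{\cdot i}\to w}\ \liminf_{K_{\cdot j}\to w}\
\big(A^*_{bi}+A^+_{ij}-A^*_{bj}\big)=0.
\end{equation}

It is convenient to normalise. Put $\pi(i):=A^*_{bi}$, and replace $A_{ij}$ by
$\pi(i)+A_{ij}-\pi(j)$ and every vector $v$ by $\pi+v$. This translates $\sK$
and $\sM$ by $\pi$, and preserves superharmonicity, harmonicity,
representation, and the expression in~\eqref{eq:defmin}. So we may assume that
$A^*_{bj}=0$ for all $j$, that is, $K=A^*$. Concatenating paths gives
\begin{equation}
\label{eq:triangle}
K_{il}+K_{lj}\le K_{ij}
\qquad\text{and}\qquad
A^+_{il}+K_{lj}\le A^+_{ij}.
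\end{equation}
Taking $i=b$ shows that $K\le0$. Hence $\sM$ is a compact subset of
$[-\infty,0]^S$, and is metrisable if $S$ is countable. Every $w\in\sM$ has
$w(b)=0$.

If $v$ is superharmonic, then iteration gives
\begin{equation}
\label{eq:super}
K_{\cdot j}+v(j)\le v
\qquad\text{for all $j\in S$},
\end{equation}
and in particular $v(j)\le v(b)$. Inequality~\eqref{eq:super} also holds for
$v\in\sM$, by~\eqref{eq:triangle} and continuity.

Set $w^\flat(i):=\liminf_{K_{\cdot j}\to w}A^+_{ij}$.
Condition~\eqref{eq:defmin} now reads
$\limsup_{K_{\cdot i}\to w}w^\flat(i)=0$. Letting $K_{\cdot j}\to w$ in
$A^+_{il}+K_{lj}\le A^+_{ij}\le K_{ij}$, we get
\begin{equation}
\label{eq:flat}
A^+_{il}+w(l)\le w^\flat(i)\le w(i)\le0
\qquad\text{for all $i,l\in S$}.
\end{equation}
Moreover, $w^\flat=w$ when $w\notin\sK$. Indeed, in that case small
neighbourhoods of $w$ omit $K_{\cdot i}$, and $A^+_{ij}=K_{ij}$ for $j\ne i$.

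Finally, the \emph{hull} of a function $\nu$ on $D\subset\sE$ is the upper
semicontinuous function
\begin{equation*}
\bar\nu(\xi):=\inf_{W\ni\xi}\ \sup_{w\in W\cap D}\nu(w),
\qquad\xi\in\sE,
\end{equation*}
where $W$ runs over the neighbourhoods of $\xi$ and $\sup\emptyset=-\infty$.
On $D$ we have $\bar\nu\ge\nu$, with equality if $\nu$ is upper semicontinuous.
If $\nu$ represents $u$, then $\bar\nu$ is a measure on $\sE$ representing $u$:
the inequality $w+\nu(w)\le u$ passes to the limit, and evaluating it at $b$
gives $\bar\nu\le u(b)$.

\section{Proofs}
\label{sec:proofs}

In this section, $u$ is superharmonic and $\sM$ is metrisable, with metric
$\rho$. The first two lemmas relate the points of $\sE$ to sequences of states.

\begin{lemma}
\label{lem:approach}
Each $w\in\sE$ is the limit of a sequence of states $i_k$ such that
$w(i_k)\to0$.
\end{lemma}

\begin{proof}
If $w=K_{\cdot j}$, take $i_k=j$. If $w\in\sMin$, the definition provides states
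$i_k\to w$ with $w^\flat(i_k)\to0$, and $w^\flat\le w\le0$.
\end{proof}

\begin{lemma}
\label{lem:chain}
Let $j_n$ be states and let $t_n$ be real numbers, bounded above, such that
\begin{equation}
\label{eq:chain}
t_n\le K_{j_nj_{n+1}}+t_{n+1}
\qquad\text{for all $n\ge0$}.
\end{equation}
Then $t_n$ converges to some $t\in\R$, the states $j_n$ converge to some
$\xi\in\sE$, and $K_{\cdot j_n}+t_n\le\xi+t$ for all $n$.
If~\eqref{eq:chain} holds with $A^+$ in place of $K$, then $\xi\in\sMin$.
\end{lemma}

\begin{proof}
Since $K\le0$, the numbers $t_n$ increase to a finite limit $t$.
By~\eqref{eq:triangle} and~\eqref{eq:chain}, the vectors $K_{\cdot j_n}+t_n$
are non-decreasing in $n$. So $K_{\cdot j_n}$ has a limit $\xi\in\sM$, and
$K_{\cdot j_n}+t_n\le\xi+t$. Evaluating at $j_n$ gives $t_n-t\le\xi(j_n)\le0$,
whence $\xi(j_n)\to0$.

If $\xi\notin\sK$, then $\xi^\flat(j_n)=\xi(j_n)\to0$, and so $\xi\in\sMin$.
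Thus $\xi\in\sE$ in any case. Under the stronger hypothesis, \eqref{eq:flat}
gives $0\ge\xi^\flat(j_n)\ge t_n-t_{n+1}+\xi(j_{n+1})\to0$, and so
$\xi\in\sMin$.
\end{proof}

We come to the main step.

\begin{lemma}
\label{lem:inf}
Let $\mu$ be the infimum of a non-empty countable family of measures on $\sE$,
each representing $u$. Then $\mu$ represents $u$. If $u$ is harmonic, then
$\mu|_{\sMin}$ also represents $u$.
\end{lemma}

\begin{proof}
List the family as $\nu_0,\nu_1,\dots$, with each member occurring infinitely
often. Put $P:=A^+$ if $u$ is harmonic, and $P:=K$ otherwise. In both cases,
$P\le K$ and $u(i)\le\sup_l\big(P_{il}+u(l)\big)$ for all $i$.

Clearly $w+\mu(w)\le u$ for all $w\in\sE$. So fix a state $j_0$ and a real
number $t_0<u(j_0)$. It suffices to find $\xi\in\sE$, lying in $\sMin$ if $u$ is
harmonic, such that $\xi(j_0)+\mu(\xi)\ge t_0$.

Suppose that we have a state $j_n$ and a real number $t_n<u(j_n)$. Choose $l$
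with $t_n<P_{j_nl}+u(l)$. Since $\nu_n$ represents $u$, there is $w_n\in\sE$
with
\begin{equation}
\label{eq:choice}
t_n<P_{j_nl}+w_n(l)+\nu_n(w_n)\le\nu_n(w_n).
\end{equation}
Along the sequence $i_k\to w_n$ of Lemma~\ref{lem:approach}, we have
$K_{li_k}+w_n(i_k)\to w_n(l)$. So we can choose $j_{n+1}$ with
$\rho(K_{\cdot j_{n+1}},w_n)<2^{-n}$ and
\begin{equation*}
t_n<P_{j_nl}+K_{lj_{n+1}}+w_n(j_{n+1})+\nu_n(w_n)
\le P_{j_nj_{n+1}}+u(j_{n+1}).
\end{equation*}
The last inequality uses~\eqref{eq:triangle} and $w_n+\nu_n(w_n)\le u$.
Set $t_{n+1}:=t_n-P_{j_nj_{n+1}}$. Then $t_{n+1}<u(j_{n+1})$, and the
construction continues.

Since $t_n<u(b)$, Lemma~\ref{lem:chain} applies. It gives $t_n\to t$ and
$j_n\to\xi\in\sE$, with $\xi(j_0)+t\ge t_0$, and with $\xi\in\sMin$ if $u$ is
harmonic. By the choice of $j_{n+1}$, we also have $w_n\to\xi$.
For any member $\nu$ of the family, \eqref{eq:choice} shows that
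$\nu(w_n)>t_n$ for infinitely many $n$, and so $\nu(\xi)\ge t$ by upper
semicontinuity. Hence $\mu(\xi)\ge t$, and $\xi(j_0)+\mu(\xi)\ge t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:super} and $K_{jj}=0$, the function
$w\mapsto\sup\{u(j)\mid K_{\cdot j}=w\}$ on $\sK$ represents $u$. Its hull is
therefore a representing measure on $\sE$. Let $\mumin$ be the pointwise
infimum of all the measures $\nu$ on $\sE$ that represent $u$. It is upper
semicontinuous and bounded above.

The sets $\{(w,r)\mid\nu(w)<r\}$ are open in the second countable space
$\sE\times\R$, and their union is $\{(w,r)\mid\mumin(w)<r\}$. By Lindel\"of's
theorem, countably many of them have the same union. In other words, $\mumin$
is the infimum of countably many of the $\nu$. By Lemma~\ref{lem:inf}, it
represents $u$, and so does $\mumin|_{\sMin}$ when $u$ is harmonic.

Lastly, let $\nu$ be a measure on $\sMin$ representing $u$. Its hull represents
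$u$, so $\mumin\le\bar\nu$. Restricting to $\sMin$ gives
$\mumin|_{\sMin}\le\nu$.
\end{proof}

This completes the proof of the theorem. We now show that the formula
of~\cite{W} can be recovered as well. For $w\in\sM$, let
\begin{equation*}
\mumax(w):=\limsup_{K_{\cdot j}\to w}u(j)
\qquad\text{and}\qquad
\hat w:=w+\mumax(w).
\end{equation*}
The function $\mumax$ is upper semicontinuous. On $\sE$ it is the hull used at
the start of the preceding proof, so $\mumin\le\mumax$ there. Call $\xi\in\sE$
\emph{maximal} if no $w\in\sM\setminus\{\xi\}$ satisfies $\hat w\ge\hat\xi$.
Define $m_u(\xi)$ to be $\mumax(\xi)$ if $\xi$ is maximal, and $-\infty$
otherwise.

\begin{prop}[\cite{W}]
\label{prop:formula}
If $S$ is countable, then $\mumin$ is the hull of $m_u$.
\end{prop}

\begin{proof}
It is enough to show that $m_u\le\mumin$ and that $m_u$ represents $u$.
Note that, whenever $\mumax(w)$ is finite, $\hat w$ is a limit of vectors
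$K_{\cdot i}+r$ with $r$ real and $r<u(i)$.

Let $\xi$ be maximal, with $\mumax(\xi)$ finite, and write
$\hat\xi=\lim_n(K_{\cdot i_n}+r_n)$ in this way. Choose $w_n\in\sE$ with
$w_n(i_n)+\mumin(w_n)>r_n$. By~\eqref{eq:super},
\begin{equation*}
\hat w_n\ge w_n+\mumin(w_n)\ge K_{\cdot i_n}+r_n.
\end{equation*}
Any limit point $w$ of $(w_n)$ thus satisfies $\hat w\ge\hat\xi$, and so equals
$\xi$. By compactness, $w_n\to\xi$. Since $\mumin(w_n)>r_n\to\mumax(\xi)$, we get
$\mumin(\xi)\ge\mumax(\xi)$. Hence $m_u\le\mumin$.

The second half is a streamlined form of~\cite[Lemma~3.6]{W}.
Enumerate $S\times\Q$ as $(s_n,q_n)_{n\ge0}$, and fix a state $j_0$ and a real
$t_0<u(j_0)$. Given $t_n<u(j_n)$, choose $j_{n+1}$ and $t_{n+1}<u(j_{n+1})$
such that
\begin{equation*}
t_n<K_{j_nj_{n+1}}+t_{n+1}
\qquad\text{and, if possible, also}\qquad
q_n<K_{s_nj_{n+1}}+t_{n+1}.
\end{equation*}
The first requirement can always be met with $j_{n+1}=j_n$. Let $\xi$ and $t$
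be given by Lemma~\ref{lem:chain}, and put $g:=\xi+t$. Then $g\le\hat\xi$, and
$g(j_n)>t_n$ for all $n$.

Suppose that $\hat w\ge g$ and $\hat w\ne g$ for some $w\in\sM$. Pick $n$ with
$g(s_n)<q_n<\hat w(s_n)$. As $t_n<\hat w(j_n)$ too, approximating $\hat w$ shows
that both requirements could be met at step $n$. But then $g(s_n)>q_n$, a
contradiction. So $\hat w\ge g$ implies $\hat w=g$, and hence $w=\xi$, as one
sees by evaluating at $b$. It follows that $\hat\xi=g$ and that $\xi$ is
maximal. Therefore $\xi(j_0)+m_u(\xi)>t_0$. Together with $m_u\le\mumin$, this
shows that $m_u$ represents $u$.
\end{proof}

\section{Examples}
\label{sec:examples}

The proof of Theorem~\ref{thm:main} used countability only to make $\sM$
metrisable. It therefore applies directly in the setting of the main
application in~\cite{W}.

\begin{example}
Let $(S,d)$ be a separable metric space, and take $A_{ij}:=-d(i,j)$. Before
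normalisation, the elements of $\sM$ are $1$-Lipschitz, and so are determined by
their values on a countable dense set. The compact space $\sM$ thus embeds in a
countable power of $\rmax$, and is metrisable. So the conclusion of
Theorem~\ref{thm:main} holds. This gives~\cite[Lemma~3.7]{W} without having to
compare the minimal Martin space of $S$ with that of a dense subset.
\qed
\end{example}

For a general state space, both assertions of the theorem can fail.
The following example is modelled on the partial order used in set theory to
collapse an uncountable cardinal.

\begin{example}
\label{ex:uncountable}
Let $\Omega$ be an uncountable set of letters. Let $S$ be the disjoint union of
$\Omega$ and the set of finite words over $\Omega$, and let $b$ be the empty
word. Order $S$ by declaring that $b$ is the least element, that a word lies
below its extensions, and that a letter lies below the words in which it occurs.
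Take
\begin{equation*}
A_{ij}:=
\begin{cases}
0 & \text{if $i\le j$},\\
-\infty & \text{otherwise}.
\end{cases}
\end{equation*}
Then $K=A^+=A$, and $u:=0$ is harmonic. The elements of $\sM$ take only the
values $0$ and $-\infty$. A point $w$ is in $\sMin$ exactly when each of its
neighbourhoods contains a column $K_{\cdot j}$ with $w(j)=0$. In particular,
$\sE=\sMin$.

For each letter $\alpha$, the function $\nu_\alpha(w):=w(\alpha)$ is a measure
on $\sE$. It represents $u$, because every state lies below some word containing
$\alpha$. Suppose that a representing measure $\mu$ lies below all the
$\nu_\alpha$, and take $w\in\sE$ with $\mu(w)>-\infty$. Then $w(\alpha)=0$ for
every letter $\alpha$.

Since $w$ is in the closure of $\sK$, any two words at which $w$ vanishes lie
below a common state, and so one extends the other. These words therefore
involve only countably many letters. Choose distinct letters $\alpha$ and
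$\beta$ that occur in none of them. The neighbourhood
$\{z\in\sM\mid z(\alpha)=z(\beta)=0\}$ of $w$ contains a column $K_{\cdot j}$
with $w(j)=0$. The state $j$ lies above both $\alpha$ and $\beta$, so it is a
word containing them, contrary to their choice.
Thus $u$ has no least representing measure.
\qed
\end{example}

\begin{thebibliography}{9}

\bibitem{AGW}
Marianne Akian, St\'ephane Gaubert, and Cormac Walsh, \emph{The max-plus Martin
boundary}, Doc. Math. \textbf{14} (2009), 195--240,
\mbox{arXiv:math/0412408}.

\bibitem{BBS}
Sudeshna Bhattacharjee, Ofer Busani, and Evan Sorensen, \emph{Classification of
the eternal solutions and multiple coalescing shocks in the KPZ fixed point},
2026, \mbox{arXiv:2605.26048}, Preprint.

\bibitem{Jech}
Thomas Jech, \emph{Set theory}, third ed., Springer Monographs in Mathematics,
Springer-Verlag, Berlin, 2003.

\bibitem{RS}
Firas Rassoul-Agha and Mikhail Sweeney, \emph{The Martin boundary of the
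directed landscape}, 2026, \mbox{arXiv:2605.21366}, Preprint.

\bibitem{W}
Cormac Walsh, \emph{Minimum representing measures in idempotent analysis},
Tropical and idempotent mathematics, Contemp. Math., vol.~495, Amer. Math. Soc.,
Providence, RI, 2009, pp.~367--382. Our references are to the preprint version,
\mbox{arXiv:math/0503716}.

\bibitem{W2}
Cormac Walsh, \emph{Hilbert and Thompson geometries isometric to
infinite-dimensional Banach spaces}, Ann. Inst. Fourier \textbf{68} (2018),
\mbox{arXiv:1610.07508}.

\end{thebibliography}

\end{document}
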